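\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\subh}[1]{\vspace{.5ex}\par\noindent{\em #1}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Almost-tiling space by ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that in every dimension $d$ and for every $\lambda>1$, space has a
periodic, locally finite packing by ellipsoids that becomes a covering when
each ellipsoid is enlarged by the factor $\lambda$. This extends a planar
theorem of K.~Kuperberg, W.~Kuperberg, Matou\v sek and Valtr, and settles
B\'ar\'any's question in all dimensions. The number of ellipsoids per period
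is at most exponential in a power of $1/(\lambda-1)$. More generally, any
convex body can be almost-tiled in this sense by finitely many affine copies
of any other one.
\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a convex body with the origin in its interior. By a
{\em tile\/} we mean a set $T=A(K)$, given together with a nonsingular affine
map $A$. For $\lambda>1$, the {\em $\lambda$-enlargement\/} of $T$ is
$T^\lambda=A(\lambda K)$. When $K$ is the unit ball, the tiles are the
ellipsoids, and each is enlarged from its center. A family of tiles with
disjoint interiors is a {\em packing\/}; it is a packing {\em in\/} $X$ if all
its tiles lie in $X$. A packing is enlarged by enlarging each of its tiles.

B\'ar\'any~\cite{B} asked whether, for $\lambda$ arbitrarily close to $1$, the
plane has a packing by ellipses of diameter at most $1$ whose
$\lambda$-enlargement is a covering. K.~Kuperberg, W.~Kuperberg, Matou\v sek
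and Valtr~\cite{KKMV} constructed such packings; in their terms, these
ellipses have {\em B\'ar\'any number\/} zero. They also proved that circular
discs of bounded radius do not suffice, and remarked that this negative result
carries over to higher dimensions. Their construction is confined to the
plane, and we know of no earlier positive result for ellipsoids in any
dimension $d\ge3$.

We show that the answer is affirmative in every dimension:

\begin{theorem}\label{t:ell}
For every $d\ge2$ and every $\lambda>1$, the space $\R^d$ has a periodic,
locally finite packing by ellipsoids of diameter at most $1$ whose
$\lambda$-enlargement covers $\R^d$. More precisely, for $0<\eps\le\frac12$
there is a packing in the cube $[-1,1]^d$ by at most
$$
\exp\Big(C_d\,\big(\eps^{-3/2}\log^3(1/\eps)\big)^{d-1}\Big)
$$
ellipsoids whose $(1+\eps)$-enlargement covers the cube. Here $C_d$ depends
only on $d$.
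\end{theorem}

Apart from the estimate, neither the shape of the tiles nor that of the
container matters:

\begin{theorem}\label{t:conv}
Let $K$ and $L$ be convex bodies in $\R^d$, $d\ge2$, with $0\in\inter K$, and
let $\lambda>1$. Then there are finitely many nonsingular affine maps
$A_1,\dots,A_N$ such that the bodies $A_j(K)$ have disjoint interiors and
$$
\bigcup_{j=1}^N A_j(K)\ \subseteq\ L\ \subseteq\ \bigcup_{j=1}^N A_j(\lambda K).
$$
\end{theorem}

\heading{Remarks. }
Talata observed (see~\cite{KKMV}) that the planar construction works for every
centrally symmetric convex domain; Theorem~\ref{t:conv} needs no symmetry. We
do not know the true order of the number of ellipsoids needed, and we prove no
lower bound. In the plane, the count $\exp(O(\eps^{-1}\log(1/\eps)))$ reported
in~\cite{KKMV} is better than ours.

The outer scheme of our proof comes from~\cite{KKMV}. An initial tile is
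placed, the remainder is cut into cells whose bases it covers with a margin,
and the heights of the cells are then reduced repeatedly by a fixed factor.
In~\cite{KKMV} the cells are triangles, and a single tile placed at the apex
leaves only lower triangles. Our cells have flat tops, and the new ingredient
is the way of lowering them (Lemmas~\ref{l:fan} and~\ref{l:round}). We cover
the top layer of a cell except for its intersection with a family of thin
columns, which are made to fan out towards the base. Each of these columns
then has room, below the layer, for one long tile whose enlargement reaches up
through the layer. The fanning out resembles Perron's construction of
Besicovitch sets~\cite{P}, and the idea of disposing of a residual set by thin
tubes is akin to the notion of a tube-null set (see~\cite{PSSW}). No result
from these papers is used.

\section{Almost-tiling by convex bodies}\label{s:conv}

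In this section we prove Theorem~\ref{t:conv}. We fix $K$ and
$\lambda=1+\eps$, and we may assume that $\eps\le\frac12$. Note that
$T\subset\inter T^\lambda$ for every tile $T$. Tiles will be placed one after
another. At any given moment, a set is {\em covered\/} if it lies in the union
of the enlargements of the tiles placed so far, and it is {\em vacant\/} if
its interior meets none of these tiles. The parts of a {\em partition\/} may
share boundary points.

We write points as $(x,t)\in\R^{d-1}\times\R$ and call $t$ the {\em level}.
Let
$$
Q=[-1,1]^d,\qquad \Pi=\{(x,t):\ 0\le t\le1,\ \|x\|_\infty\le1-t\}.
$$

\begin{lemma}\label{l:face}
{\rm(i)} If $v$ is a vertex of a $d$-simplex $\Delta$, then there is a tile
$T\subset\inter\Delta$ with $v\in\inter T^\lambda$.

{\rm(ii)} If $\Delta$ is a pyramid over a convex $(d-1)$-polytope $\Phi$, then
there is a finite packing in $\inter\Delta$ such that the interiors of the
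enlarged tiles cover $\Phi$.
\end{lemma}

\heading{Proof. }
(i) Take $p\in\inter(\lambda K)\setminus K$. Since a hyperplane strictly
separates $p$ from $K$, the body $K$ lies in the interior of some simplex with
vertex $p$. Map this simplex affinely onto $\Delta$, sending $p$ to $v$.

(ii) Every point of $\Phi$ is a vertex of a $d$-simplex contained in $\Delta$.
By (i) and compactness, there are tiles $T_1,\dots,T_q\subset\inter\Delta$,
possibly overlapping, such that the sets $\inter T_j^\lambda$ cover $\Phi$.
Choose affine coordinates in which $0\in\Phi\subset\{t=0\}$ and the apex is
$(0,1)$. For $0<\mu\le1$, the map $(x,t)\mapsto(x,\mu t)$ sends $\inter\Delta$
into itself and fixes $\Phi$ pointwise. Each $T_j$ lies in a slab
$\alpha_j\le t\le1$ with $\alpha_j>0$. Apply the map with $\mu=\mu_j$ to
$T_j$, where $\mu_1=1$ and $0<\mu_{j+1}<\alpha_j\mu_j$. The new tiles lie in
disjoint slabs, and the interiors of their enlargements still cover $\Phi$.
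\eop

After the initial tile, the construction in a cube uses only affine copies of
two models. One covers a central strip of a cube, and the other covers the tip
of a pyramid.

\begin{lemma}\label{l:models}
There are numbers $\kappa,\theta,h\in(0,\frac12]$, an integer $m$, a finite
packing $\SSS$, and a tile $T_*$ such that
\begin{itemize}
\item[\rm(a)] $T\subset(1-\theta)Q$ and $T+\theta Q\subset T^\lambda$ for
every $T\in\SSS$;
\item[\rm(b)] the enlargement of $\SSS$ covers
$\{y\in(1+\theta)Q:\ |y_1|\le2\kappa\}$;
\item[\rm(c)] $T_*\subset\Pi\cap\{0<t\le1-h\}$ and
$T_*^\lambda\supset[-2h,2h]^{d-1}\times[1-h,1]$;
\item[\rm(d)] $m\ge6/\theta$ and $T_*+\frac2mQ\subset T_*^\lambda$.
\end{itemize}
\end{lemma}

\heading{Proof. }
Obtain $\SSS$ from Lemma~\ref{l:face}(ii) for the pyramid with base
$Q\cap\{y_1=0\}$ and apex $(1,0,\dots,0)$. Obtain $T_*$ from
Lemma~\ref{l:face}(i) for a simplex in $\Pi$ having the apex of $\Pi$ as its
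vertex $v$. Then (a)--(c) hold for all sufficiently small $\kappa,\theta,h$,
and (d) holds for all sufficiently large $m$.
\eop

We fix these objects and describe the cells. A {\em column\/} of height $H>0$
is a set
$$
F=\{(x,t):\ 0\le t\le H,\ |x_i-c_i(t)|\le w_i(t)\ \text{ for } i=1,\dots,d-1\},
$$
where the $c_i$ and $w_i$ are affine functions and the {\em half-widths\/}
$w_i$ are positive on $[0,H]$. For an interval $J=[a,b]$, we write $F[J]$ or
$F[a,b]$ for the part of $F$ with $t\in J$, and $F[a]$ for its section at
level $a$. The sections are boxes, and $F[a,b]$ is the convex hull of
$F[a]\cup F[b]$.

The {\em ratios\/} of $F$ are the numbers $r_i=w_i(0)/w_i(H)$. We call $F$
{\em admissible\/} if $r_i\le2/h$ for all $i$, and {\em flared\/} if
$r_i\ge1/h$ for all $i$. The following two operations preserve admissibility.

(1) To {\em subdivide\/} $F$, we cut each side of each section into $m$ equal
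parts. This partitions $F$ into $m^{d-1}$ columns with the same ratios as $F$.

(2) To {\em truncate\/} $F$, we pass to $F[0,s]$ with $0<s\le H$. The $i$th
ratio of the new column lies between $1$ and $r_i$.

The next lemma is the main step.

\begin{lemma}\label{l:fan}
Let $F$ be an admissible column of height $H$, and let $I=[(1-h)H,H]$. There
are a partition of $F$ into finitely many admissible columns of height $H$ and
a finite packing in $F[I]$ whose enlargement covers $G[I]$ for every column
$G$ of the partition that is not flared.
\end{lemma}

\heading{Proof. }
We may assume $H=1$. The intervals of {\em order\/} $k$ are obtained by
cutting $I$ into $m^k$ equal parts. We maintain a finite packing in $F[I]$ and
a partition of $F$ into admissible columns of height $1$, each of them labeled
{\em finished\/} or {\em active}. An active column $G$ has an order $k\ge1$,
and its {\em blocks\/} are the sets $G[J]$ with $J$ of order $k$. We keep the
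following invariant:
\begin{quote}
If $G$ is finished, then $G[I]$ is covered. If $G$ is active, then each of its
blocks is covered or vacant.
\end{quote}
At the start the packing is empty, and $F$ is active of order $1$.

Suppose that an active column $G$, of order $k$, is not flared. Let
$c_i,w_i,r_i$ refer to $G$. After renumbering the coordinates, $r_1<1/h$.

\subh{Covering the middle of $G[I]$. }
Let $G[J]$ be a block that is not covered, and hence vacant. Write
$J=[t_0-\ell,t_0+\ell]$ and introduce the affine coordinates
$$
y_i=\frac{x_i-c_i(t)}{w_i(t_0)}\quad(i<d),\qquad y_d=\frac{t-t_0}{\ell}.
$$
Since $t_0\ge\frac12$, we have $w_i(t_0)\ge w_i(1)/2$. By admissibility, the
slope of $w_i$ therefore satisfies
$$
|w_i(1)-w_i(0)|\le\frac2h\,w_i(1)\le\frac4h\,w_i(t_0).
$$
As $\ell\le h/(2m)$, this gives $|w_i(t)/w_i(t_0)-1|\le2/m\le\theta$ for
$t\in J$. Thus, in the coordinates $y$,
$$
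(1-\theta)Q\subset G[J]\subset(1+\theta)Q.
$$
Place $\SSS$ in these coordinates. By (a), its tiles lie in the block. By (b),
their enlargements cover all points of the block with
$|x_1-c_1(t)|\le\kappa w_1(t)$, because such points have
$|y_1|\le\kappa(1+\theta)\le2\kappa$. When this has been done in every block
of $G$ that was not covered, the whole set
$$
M=\{(x,t)\in G[I]:\ |x_1-c_1(t)|\le\kappa w_1(t)\}
$$
is covered.

\subh{Fanning out. }
Let $u$ be the affine function with
$$
u(1)=\kappa w_1(1),\qquad u(0)=\tfrac12\kappa w_1(0).
$$
The hyperplanes $x_1=c_1(t)\pm u(t)$ cut $G$ into three columns, whose ratios
differ from those of $G$ only in the first coordinate. The middle one has
first ratio $r_1/2$. Since $u\le\kappa w_1$ on $[0,1]$, its part with $t\in I$
lies in $M$, and we label it finished. The two outer columns have first ratio
$$
r_1'=\frac{1-\kappa/2}{1-\kappa}\,r_1,\qquad\text{so that}\qquad
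\Big(1+\frac\kappa2\Big)r_1\le r_1'\le2r_1<\frac2h .
$$
In particular, they are admissible. Subdivide both, and label the resulting
columns active of order $k+1$. We call them the {\em successors\/} of $G$.

\subh{The invariant is preserved. }
Blocks of the other active columns remain covered or vacant, since the new
tiles lie in $G$. Let $G'[J']$ be a block of a successor $G'$. It lies in a
block $G[J]$ of $G$. If $G[J]$ was covered before this step, so is $G'[J']$.

Otherwise, use the coordinates $y$ of $G[J]$. The sections of $G'[J]$ have
sides at most $2(1+\theta)/m\le3/m$. As $t$ runs through $J$, their center
moves at constant velocity inside $(1+\theta)Q$. So while $t$ runs through
$J'$, each coordinate of the center changes by at most $3/m$. Hence $G'[J']$
has diameter at most $6/m\le\theta$ in the maximum norm. If it meets one of
the tiles just placed in $G[J]$, it is covered, by (a). If it meets none of
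them, it is vacant.

\subh{Termination. }
In passing from a column to a successor, the product of the ratios grows by a
factor of at least $1+\kappa/2$, and it never exceeds $(2/h)^{d-1}$. Also,
each column has finitely many successors. So after finitely many steps all
active columns are flared, and the lemma follows.
\eop

\begin{lemma}\label{l:round}
Let $F$ be an admissible column of height $H$. There are a finite packing in
$F$ and finitely many vacant admissible columns $F_j\subset F$, with disjoint
interiors and heights at most $(1-h)H$, such that $F\setminus\bigcup_jF_j$ is
covered.
\end{lemma}

\heading{Proof. }
Assume $H=1$ and apply Lemma~\ref{l:fan}. All tiles so far lie at levels
$t\ge1-h$. For each column $G$ of the partition that is not flared, we take
$G[0,1-h]$ as one of the $F_j$.

Now let $G$ be flared. In the affine coordinates $(y,t)$ with
$y_i=(x_i-c_i(t))/w_i(0)$, it is given by
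$$
0\le t\le1,\qquad |y_i|\le1-t+t/r_i\quad(i<d).
$$
Since $1/r_i\le h$, we get
$$
\Pi\subset G\subset[-1,1]^{d-1}\times[0,1],\qquad
G[1-h,1]\subset[-2h,2h]^{d-1}\times[1-h,1].
$$
Place $T_*$ in these coordinates. By (c), it lies in $G[0,1-h]$, so it
overlaps no other tile, and $T_*^\lambda\supset G[1-h,1]$.

Subdivide $G$, and let $G'$ be one of the resulting columns. If $G'$ misses
$T_*$, take $G'[0,1-h]$ as one of the $F_j$. Otherwise, let $s\in(0,1-h]$ be
the lowest level at which $G'$ meets $T_*$. The section $G'[s]$ has sides at
most $2/m$, so it lies in $T_*^\lambda$ by (d). So does $G'[1]$, and by
convexity $G'[s,1]\subset T_*^\lambda$. In this case we take the vacant column
$G'[0,s]$ as one of the $F_j$.
\eop

Given $\delta>0$, we can apply Lemma~\ref{l:round} to $F$, then to each $F_j$
of height greater than $\delta$, and so on. The process ends after at most $n$
{\em rounds}, where $n$ is the least nonnegative integer with
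$(1-h)^nH\le\delta$. We obtain:
\begin{quote}
$(*)$\quad In every admissible column $F$ there is a finite packing whose
enlargement covers $F\cap\{t>\delta\}$.
\end{quote}

\heading{Proof of Theorem~\ref{t:conv} for a cube. }
Let $L=Q$. As the initial tile take $T_0=\sigma K$, with $\sigma>0$ so small
that $T_0\subset\frac12Q$. Choose $\beta>0$ with $\beta Q\subset T_0$, and put
$\delta=\eps\beta/2$. By convexity,
$$
T_0^\lambda=T_0+\eps T_0\supset T_0+2\delta Q.
$$
Cut the facets of $Q$ into equal $(d-1)$-cubes with side between $\delta/2$
and $\delta$. The pyramids with apex $0$ over these cubes partition $Q$.

Consider one such pyramid $P$, say over a cube in the facet $t=1$. Let $z$ be
a point of $P\cap T_0$ of maximum level $s$; then $\beta\le s\le\frac12$. In
the maximum norm, each point of $P$ at level $s$ is within $\delta$ of $z$,
and so each point of $P$ at level $s+\delta$ is within $2\delta$ of $z$. These
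points and the origin lie in $T_0^\lambda$, whence
$P\cap\{t\le s+\delta\}\subset T_0^\lambda$.

If we measure levels from $s$, the set $P\cap\{t\ge s\}$ is a vacant column
with all ratios equal to $s$. It is admissible, so $(*)$ provides a packing in
it whose enlargement covers the rest of $P$. Doing this for each $P$ covers
$Q$.
\eop

\heading{Proof of Theorem~\ref{t:conv} in general. }
Apply Lemma~\ref{l:face}(ii) to a fixed simplex $\Delta$ with apex $0$ and
base $\Phi$. For some $\gamma>0$, the interiors of the enlarged tiles cover
$\{sy:\ y\in\Phi,\ 1\le s\le1+\gamma\}$. We may assume $0\in\inter L$. Choose
a convex polytope $P$ with $P\subset L\subset(1+\gamma)P$ and triangulate its
boundary. This partitions $P$ into simplices with apex $0$. Each is a linear
image of $\Delta$, and we place in it the corresponding image of the packing.
The interiors of the enlarged tiles now cover $(1+\gamma)P\setminus\inter P$,
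which contains $\partial L$.

Let $Z$ be the union of $\partial L$ and the tiles placed so far. It is
compact and has a covered neighborhood. So in a sufficiently fine cubical
grid, every cube that meets $Z$ is covered. Every other grid cube that meets
$L$ lies in $L$ and is vacant. We finish by applying the case already proved
to each of these finitely many cubes.
\eop

\section{Packings with ellipsoids}

The first assertion of Theorem~\ref{t:ell} follows from Theorem~\ref{t:conv}:
repeat the packing of $Q$ periodically and scale it down. It remains to prove
the estimate. In this section $K$ is the unit ball, $|\cdot|$ is the Euclidean
norm, and all implicit constants depend only on $d$. Put
$\Lambda=\eps^{-3/2}\log^3(1/\eps)$.

We prove by induction on $d$ that the packing in $Q$ can be chosen with all
semiaxes at least $\exp(-O(\Lambda^{d-1}))$. Comparing volumes then bounds the
number of ellipsoids as claimed. For $d=1$, the segment $[-1,1]$ alone will
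do. For $d\ge2$, we run the construction of Section~\ref{s:conv} with an
explicit choice of the objects in Lemma~\ref{l:models}.

\subh{The packing $\SSS$. }
By induction, there is a packing in $[-1,1]^{d-1}$ whose
$(1+\eps/4)$-enlargement covers this cube and whose semiaxes are at least
$\rho$, where $0<\rho\le1$ and $\log(1/\rho)=O(\Lambda^{d-2})$. Put it in the
hyperplane $y_1=0$. Extend each of its ellipsoids to a $d$-dimensional
ellipsoid $E$ by adding a semiaxis of length $1$ in the direction $y_1$. These
ellipsoids $E$ form a packing in $Q$. Since
$$
(1+\eps/4)^2+\eps/2\le(1+\eps/2)^2,
$$
their $(1+\eps/2)$-enlargements cover $\{y\in Q:\ |y_1|\le\sqrt{\eps/2}\}$.

Let $\SSS$ consist of the ellipsoids $T$ obtained by shrinking each $E$ about
its center by the factor $1-\eps/8$, and let
$$
\theta=\frac{\eps\rho}{8\sqrt d},\qquad \kappa=\sqrt{\eps/8}.
$$
The cube $\theta Q$ lies in the ball of radius $\eps\rho/8$ about $0$, and
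$(1+\eps)(1-\eps/8)\ge1+3\eps/4$. Therefore $T+\theta Q\subset E\subset Q$ and
$E^{1+\eps/2}+\theta Q\subset T^\lambda$. This gives (a) and (b).

\subh{The tile $T_*$. }
Write $\tau=1-t$, and let
$$
T_*=\Big\{\frac{|x|^2}{b^2}+\frac{(\tau-\tau_0)^2}{a^2}\le1\Big\},\qquad
a=\frac14,\quad b=\sqrt{\frac{\eps}{32}},\quad
\tau_0=\frac14\Big(1+\frac\eps4\Big).
$$
On $T_*$ we have $|x|-(\tau-\tau_0)\le\sqrt{a^2+b^2}\le\tau_0$ and
$\eps/16\le\tau<1$. So $T_*\subset\Pi\cap\{0<t\le1-h\}$ for
$h=\eps/(16\sqrt d)$. If $\|x\|_\infty\le2h$ and $0\le\tau\le h$, then
$|x|\le\eps/8$ and
$$
\frac{|x|^2}{b^2}+\frac{(\tau-\tau_0)^2}{a^2}
\le\frac\eps2+\Big(1+\frac\eps4\Big)^2\le(1+\eps)^2 .
$$
This proves (c). Finally, $T_*^\lambda$ contains the $\eps b$-neighborhood of
$T_*$, so (d) holds with $m=\lceil48\sqrt d\,\eps^{-3/2}/\rho\rceil$. Note
that
$$
\log m=O\big(\Lambda^{d-2}\log(1/\eps)\big).
$$

\subh{The number of steps. }
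For the initial tile take the ball of radius $\frac12$, with
$\beta=1/(2\sqrt d)$. Then $\delta=\eps/(4\sqrt d)$, and there are at most
$n=O(\eps^{-1}\log(1/\eps))$ rounds.

Consider a chain of columns in the construction, each arising from the
preceding one, that starts with one of the columns $P\cap\{t\ge s\}$. It
consists of some number $k$ of passages to a successor and, in each round, at
most one passage to a finished column, at most one subdivision in
Lemma~\ref{l:round}, and at most one truncation.

The product of the ratios starts at no less than $\beta^{d-1}$ and never
exceeds $(2/h)^{d-1}$. Each passage to a successor multiplies it by at least
$1+\kappa/2$. A passage to a finished column halves it, a subdivision leaves
it unchanged, and by (2) a truncation divides it by at most $(2/h)^{d-1}$.
Consequently $k\log(1+\kappa/2)=O(n\log(1/\eps))$. Thus, along every chain,
$$
k+n\le n_1,\qquad\text{where}\quad n_1=O\big(\eps^{-3/2}\log^2(1/\eps)\big).
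$$

\subh{The size of the ellipsoids. }
In the first column of a chain, all half-widths are at least
$\beta\delta/4\ge m^{-O(1)}$. The minimum half-width is divided by at most
$4m$ in a passage to a successor, by at most $2/\kappa$ in a passage to a
finished column, and by $m$ in a subdivision. Truncation does not decrease it.
So all half-widths in the construction are at least $m^{-O(n_1)}$.

Only columns of height greater than $\delta$ receive tiles, and each block has
height at least $h\delta m^{-n_1-1}$. Hence every affine map used to place
$\SSS$ or $T_*$ multiplies volumes by at least $m^{-O(n_1)}$. The model tiles
have volume at least $m^{-O(1)}$, so every ellipsoid of the packing has volume
at least $m^{-O(n_1)}$. It lies in $Q$, so its semiaxes are at most $\sqrt d$,
and therefore each of them is at least
$$
m^{-O(n_1)}
\ge\exp\Big(-O\big(\eps^{-3/2}\log^3(1/\eps)\,\Lambda^{d-2}\big)\Big)
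=\exp\big(-O(\Lambda^{d-1})\big).
$$
This completes the induction and the proof of Theorem~\ref{t:ell}.
\eop

\end{document}
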